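\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\C{\mathsf C}\def\M{\mathsf M}
\def\E{\mathbb E}\def\Var{\operatorname{Var}}\def\1{\mathbf 1}

\begin{document}
\title{Sharp Prefactors for Concentration and Polynomially Sharp Isoperimetry in Product Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we go beyond the exponential scale for concentration and isoperimetry in product Polish spaces with an arbitrary bounded lower semi-continuous cost. We determine the concentration function up to a constant factor: at volume $e^{-n\alpha}$ and radius $n\tau$, it has order $n^{-(1+\kappa)/2}e^{-nE}$, where $E$ is the known exponent and $\kappa=-\partial E/\partial\alpha>0$. Consequently, half-spaces solve the problem up to an additive constant in the radius. The single-letter optimizers are not assumed to be unique, to be nondegenerate, or even to exist. In the isoperimetric regime, we show that half-spaces are optimal up to polynomial factors that do not depend on the spaces, the measures, or the cost. The main tools are a dimension-free stability estimate for tensorized transport-entropy inequalities and a crossover construction.
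\end{abstract}

\section{Introduction}

The isoperimetric problem in a product space asks which sets of a given probability have the smallest enlargement. Exact solutions are rare. They are known for the discrete cube \cite{Harper}, for grids \cite{BL}, and for a few other spaces in which a compression or symmetrization is available. In general one relies on inequalities, such as those of Marton \cite{Marton} and Talagrand \cite{Tal}.

At the exponential scale the general problem is understood. Alon, Boppana, and Spencer \cite{ABS} found the concentration exponent of sets of probability $1/2$ in powers of a finite metric space, and Gozlan and L\'eonard \cite{GL} connected such exponents with transport-entropy inequalities. Ahlswede, Yang, and Zhang \cite{AYZ,AZ} treated small sets with small enlargements over finite alphabets. Yu \cite{Yu} obtained variational formulas for both regimes in Polish spaces, and later studied thin boundaries in products of manifolds \cite{Yu2,Yu3}.

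An exponent leaves a factor $e^{o(n)}$ in the probability undetermined, or equivalently an error $o(n)$ in the radius. For sums of independent variables, the true order is given by the Bahadur--Rao theorem \cite{BR}. Talagrand \cite{TalMF} inserted the corresponding ``missing factor'' into Hoeffding's inequalities, and Bentkus \cite{Bentkus} obtained bounds of this quality for functions with bounded differences. Those bounds do not attain the exponent of a general space. In this paper we find the missing factor at the exact exponent, for arbitrary sets and every bounded cost.

We now give the formulation. Let $\X,\Y$ be Polish spaces with Borel probability measures $P_X,P_Y$. Let $c:\X\times\Y\to[0,1]$ be lower semi-continuous; any bounded cost can be rescaled to this range. Put $c_n(x,y)=\sum_{i=1}^nc(x_i,y_i)$ and $c_n(A,B)=\inf_{A\times B}c_n$. The enlargement of $A\subseteq\X^n$ and the isoperimetric function are
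\[
A^t:=\{y:c_n(x,y)\le t\text{ for some }x\in A\},\qquad
\Gamma^{(n)}(a,t):=\inf_{\text{closed }A:\,P_X^{\otimes n}(A)\ge a}P_Y^{\otimes n}(A^t).
\]
Enlargements of Borel sets are analytic, hence measurable. The concentration function is $1-\Gamma^{(n)}$. A \emph{half-space} is a set $\{x:\sum_if_i(x_i)\ge s\}$ with Borel functions $f_i:\X\to[-\infty,\infty)$.

\subsection{Our Contributions}
\begin{enumerate}
\item We show that in the optimal exponential bound for two distant, exponentially small sets, each probability can be multiplied by $\sqrt n$. This gives the exact order of $1-\Gamma^{(n)}(e^{-n\alpha},n\tau)$ and shows that half-spaces are optimal up to $O(1)$ in the radius. It also gives the exact order of the largest upper tail of a Lipschitz function about its mean.
\item We show that every set is matched by a half-space, up to polynomial factors in the two probabilities and an absolute constant in the radius. In particular, the converse part of the Ahlswede--Zhang theorem holds with remainder $O(\log n/n)$, uniformly in the alphabets. The proof does not use the inherently typical subset lemma of \cite{AYZ}, whose error deteriorates with the alphabet size.
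\end{enumerate}

\subsection{Organization}
Section \ref{sec:main} states the results, and Sections \ref{sec:p1}--\ref{sec:p3} prove them. The Appendix reduces Theorems \ref{thm:1} and \ref{thm:3} to finite alphabets.

\subsection{Notations}
\subsubsection{Probability Theory}
We write $P$ for any power of $P_X$ or $P_Y$, $\mu(f)$ for $\int f\,d\mu$, and $\nu/\pi$ for a density. For a set $S$ of coordinates, $x_S$, $\nu_S$, and $c_S$ denote the subvector, the marginal, and the sum of the costs over $S$. The letter $C$ denotes a positive constant that may change from line to line, and $u\asymp v$ means $v/C\le u\le Cv$. We use the Berry--Esseen theorem in the following form: a sum of independent variables, each with range of length at most $b$, is within Kolmogorov distance $b/\sigma$ of the Gaussian law with the same mean and variance $\sigma^2$.

\subsubsection{Information Theory}
Relative entropy is denoted by $D$, and logarithms are natural. If $d_i=D(\nu_{Y_i|Y^{i-1}}\|P|\nu_{Y^{i-1}})$, then the chain rule and convexity give
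\begin{equation}\label{eq:han}
D(\nu\|P)=\sum_id_i,\qquad D(\nu_S\|P)\le\sum_{i\in S}d_i.
\end{equation}
If $\pi=e^\ell P$ is a product measure with $|\log(\pi_i/P)|\le b$ for all $i$, then the Donsker--Varadhan inequality gives
\begin{equation}\label{eq:var}
D(\nu\|P)=D(\nu\|\pi)+\nu(\ell)\le2D(\nu\|\pi)+\log\pi(e^\ell)\le2D(\nu\|\pi)+C_b\Var_\pi(\ell).
\end{equation}
The last step uses $\log\pi(e^\ell)\le\sum_i\Var_P(\pi_i/P)$. We also use $\nu((\log(\nu/\pi))_+)\le D(\nu\|\pi)+1$.

\subsubsection{Optimal Transport}
Let $\C(\mu,\nu)$ be the least expected cost of a coupling of $\mu$ and $\nu$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, it is the supremum of $\mu(f)+\nu(g)$ over bounded continuous $f,g$ with $f(x)+g(y)\le c(x,y)$. We may require $-1\le f\le0\le g\le1$: shift so that $\sup f=0$, and pass to $\max(f,-1)$ and $\max(g,0)$.

\section{Main Results}\label{sec:main}

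\subsection{Exact Order of the Concentration Function}
For $p,q>0$ define
\[
L(p,q):=\sup_{\mu,\nu}\ \C(\mu,\nu)-pD(\mu\|P_X)-qD(\nu\|P_Y)\in[0,1].
\]
We allow $p=\infty$, which forces $\mu=P_X$. Marton's argument gives
\begin{equation}\label{eq:marton}
c_n(A,B)\le nL(p,q)+p\log\frac1{P(A)}+q\log\frac1{P(B)};
\end{equation}
see \cite[Corollary 1]{Yu}, or Lemma \ref{lem:coupling} below. Our main result improves this inequality.

\begin{thm}[Missing Factor]\label{thm:1}
Let $p,q,r\in(0,\infty)$. Let $A\subseteq\X^n$ and $B\subseteq\Y^n$ be measurable sets with probabilities in $(0,e^{-rn}]$. The following hold.
\begin{enumerate}
\item With $C$ depending only on $(p,q,r)$,
\[
c_n(A,B)\le nL(p,q)+p\log\frac1{\sqrt n\,P(A)}+q\log\frac1{\sqrt n\,P(B)}+C.
\]
\item With $C$ depending only on $(q,r)$,
\[
\int c_n(\{x\},B)\,dP(x)\le nL(\infty,q)+q\log\frac1{\sqrt n\,P(B)}+C.
\]
\end{enumerate}
\end{thm}

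The concentration exponent of \cite{Yu} is
\[
E(\alpha,\tau):=\inf\big\{D(Q_{Y|W}\|P_Y|Q_W):D(Q_{X|W}\|P_X|Q_W)\le\alpha,\ \E\,\C(Q_{X|W},Q_{Y|W})>\tau\big\},
\]
where $W$ takes finitely many values. It is convex on $[0,\infty)\times\mathbb R$ and vanishes for $\tau<0$.

\begin{thm}[Exact Order and Optimality of Half-Spaces]\label{thm:2}
Let $\alpha>0$. Suppose that $E$ is finite near $(\alpha,\tau)$ and that $E(\alpha',\tau)<E(\alpha,\tau)$ for some $\alpha'>\alpha$. Then $\kappa:=-\partial_\alpha E(\alpha,\tau)$ exists, and the following hold for all large $n$, with constants independent of $n$.
\begin{enumerate}
\item $1-\Gamma^{(n)}(e^{-n\alpha},n\tau)\asymp n^{-(1+\kappa)/2}e^{-nE(\alpha,\tau)}$.
\item There is a closed half-space $H$ with $P(H)\ge e^{-n\alpha}$ and $P(H^{n\tau-C})\le\Gamma^{(n)}(e^{-n\alpha},n\tau)$.
\end{enumerate}
\end{thm}

The hypothesis on $\alpha'$ says that the volume constraint is active. Statement 2 is an analogue of Harper's theorem, with a bounded loss in the radius, for every bounded cost.

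\begin{cor}[Lipschitz Functions]\label{cor:lip}
Let $\X=\Y$ and $P_X=P_Y$, and let $c$ be a complete metric inducing the topology. Let $\tau>0$, and suppose that $E(0,\cdot)$ is finite near $\tau$. Then, for large $n$,
\[
\sup_\varphi P\{\varphi\ge P(\varphi)+n\tau\}\asymp n^{-1/2}e^{-nE(0,\tau)},
\]
where $\varphi$ ranges over the $1$-Lipschitz functions on $(\X^n,c_n)$.
\end{cor}

For finite $\X$, $E(0,\tau)$ is the exponent of Alon, Boppana, and Spencer; see \cite{Yu}.

\subsection{Polynomially Sharp Isoperimetry}
When $A^t$ is also small, the relevant exponent \cite{AZ,Yu} is
\[
\psi(\alpha,\tau):=\sup_{Q_{XW}:\,D(Q_{X|W}\|P_X|Q_W)\le\alpha}\ \inf_{Q_{Y|W}:\,\E\,\C(Q_{X|W},Q_{Y|W})\le\tau}D(Q_{Y|W}\|P_Y|Q_W),
\]
with $\inf\emptyset=\infty$.

\begin{thm}[Comparison with Half-Spaces]\label{thm:3}
Let $N\ge\max(n,2)$ be an integer and let $a,b\in[e^{-N},1]$. Let $A\subseteq\X^n$ be Borel, with $P(A)\ge a$ and $P(A^t)\le b$ for some $t\ge0$. The following hold with an absolute constant $C$.
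\begin{enumerate}
\item There is a half-space $H$ with $P(H)\ge a/(CN^8)$ and $P(H^{t-12})\le CN^6b$.
\item $\displaystyle\frac1n\log\frac1{CN^6b}\le\psi\Big(\frac1n\log\frac{CN^5}a,\frac{t-11}n\Big)$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that $\psi$ is finite near $(\alpha,\tau)$. Take $N$ to be a large multiple of $n$ and $b=\max(P(A^t),e^{-N})$. Statement 2 then gives
\[
-\frac1n\log\Gamma^{(n)}(e^{-n\alpha},n\tau)\le\psi\Big(\alpha+O\Big(\frac{\log n}n\Big),\tau-\frac{11}n\Big)+O\Big(\frac{\log n}n\Big).
\]
Yu \cite[Remark 5]{Yu} asked whether $\psi$ gives a bound in every dimension. Thus it does, up to logarithmic corrections.
\end{rem}

\begin{rem}
We do not determine the power of $n$ in the isoperimetric regime, or the prefactor of the concentration function at volume $1/2$. Boundedness of the cost is used throughout.
\end{rem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

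The idea is as follows. Passing to sections of $A$ and $B$ does not increase the expected slack in \eqref{eq:marton}. If the slack drops by a large constant whenever the dimension is divided by a constant, then it is logarithmically large. Otherwise, some block of coordinates is nearly extremal, and we show that it has an approximate product structure. Using this structure, we find one section of $A$ that is nearly extremal against order $\sqrt n$ sections of $B$, all at different distances. Merging these sections gains the factor $\sqrt n$.

By the Appendix, we may assume that $\X,\Y$ are finite and that $P_X,P_Y$ have full support. In this section we replace $c$ by $c-L(p,q)$. Then $c$ takes values in an interval of length $1$ containing $0$, and
\begin{equation}\label{eq:single}
\C(\mu,\nu)\le pD(\mu\|P_X)+qD(\nu\|P_Y)\quad\text{for all }\mu,\nu.
\end{equation}
Nothing else about $c$ is used. Constants depend only on $p,q$ and on the parameters $K,r$ where these occur.

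\subsection{Pairs and Deficits}
For functions $F,G$ on powers of $\X,\Y$, with values in $[-\infty,\infty)$ and not identically $-\infty$, put
\[
\Lambda_X(F):=p\log P(e^{F/p}),\qquad\Lambda_Y(G):=q\log P(e^{G/q}).
\]
Their \emph{tilts} are the probability measures $\mu_F\propto e^{F/p}P$ and $\nu_G\propto e^{G/q}P$. When $p=\infty$, we take $F$ finite, $\Lambda_X(F)=P(F)$, $\mu_F=P$, and $p\cdot0=0$.

We call $(F,G)$ a \emph{pair} on a set $T$ of coordinates if $F(x)+G(y)\le c_T(x,y)$ for all $x,y$. Its \emph{deficit} is $\Delta:=-\Lambda_X(F)-\Lambda_Y(G)$. We abbreviate its tilts to $\mu,\nu$. For $S\subseteq T$, let
\[
F_S(x_S):=\Lambda_X(F(x_S,\cdot)),\qquad G_S(y_S):=\Lambda_Y(G(y_S,\cdot)).
\]
A \emph{node} is a triple $v=(S,x_S,y_S)$ at which both numbers are finite. Its \emph{section pair} is $(F(x_S,\cdot),\,G(y_S,\cdot)-c_S(x_S,y_S))$. This is a pair on $T\setminus S$ with deficit
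\[
\Delta(v)=\Delta(x_S,y_S):=c_S(x_S,y_S)-F_S(x_S)-G_S(y_S).
\]

The \emph{sequential coupling} of two laws \cite{Marton} draws the coordinates in order, each from an optimal coupling of the two conditional laws given the past.

\begin{lem}\label{lem:coupling}
Every pair has $\Delta\ge0$. If $(X_S,Y_S)$ is the sequential coupling of $\mu_S$ and a law $\nu'\ll\nu_S$, then
\[
\E\Delta(X_S,Y_S)\le\Delta+qD(\nu'\|\nu_S).
\]
\end{lem}
\begin{IEEEproof}
By \eqref{eq:single} and the chain rule, $\E c_S\le pD(\mu_S\|P)+qD(\nu'\|P)$. Subtract the identities
\[
\mu_S(F_S)=\Lambda_X(F)+pD(\mu_S\|P),\qquad\nu'(G_S)=\Lambda_Y(G)+qD(\nu'\|P)-qD(\nu'\|\nu_S).
\]
This proves the inequality. Taking $S=T$ and $\nu'=\nu$ gives $\Delta\ge0$.
\end{IEEEproof}

In particular $\Delta(v)\ge0$ at every node. So $(F_S,G_S)$ is a pair on $S$, the \emph{marginal pair}, with deficit $\Delta$ and tilts $\mu_S,\nu_S$. A node of a section pair or of a marginal pair determines a node of $(F,G)$ with the same deficit.

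\subsection{Stability}
We show that bounded deficit forces an approximate product structure after conditioning. For related results, see \cite{ELS,Mik} on Gaussian stability and \cite{Austin} on mixtures of product measures.

For a random variable $Z$, let $\M_\theta Z:=\theta^{-1}\log\E e^{\theta Z}$ and $\M_0Z:=\E Z$. If $|Z|\le2$ and $\theta<\theta'$ are fixed, then
\begin{equation}\label{eq:means}
\M_{\theta'}Z-\M_\theta Z\asymp\Var Z.
\end{equation}
Indeed, $\M_\theta Z=\int_0^1k'(s\theta)\,ds$ for the cumulant generating function $k$, and $k''\asymp\Var Z$ on bounded intervals. Similarly, differentiating along a segment gives
\begin{equation}\label{eq:mono}
\Lambda_X(F)-\Lambda_X(F-\delta)\asymp\mu_F(\delta)\qquad\text{if }0\le\delta\le4,
\end{equation}
and likewise for $\Lambda_Y$. If $|F|\le2$, then $\mu_F(\delta)\asymp P(\delta)$.

\begin{lem}\label{lem:mix}
Let $\omega$ be a finitely valued random variable. Let $g_\omega:\Y\to[-1,1]$ satisfy $\Lambda_Y(g_\omega)=0$, and let $Y$ have law $\nu_{g_\omega}$ given $\omega$. Put
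\[
f_\omega(x):=\min_y[c(x,y)-g_\omega(y)],\qquad\delta:=-\Lambda_X(\M_{-1/q}f),
\]
where $\M$ acts on $\omega$. Then $0\le\delta\le2$ and $I(\omega;Y)\le C\delta$.
\end{lem}
\begin{IEEEproof}
We have $|f_\omega|\le2$, so $\delta\le2$. Let $V_f=P(\Var_\omega f)$ and $V_g=P(\Var_\omega g)$. By Lemma \ref{lem:coupling}, $\Lambda_X(f_\omega)\le0$. Hence Fubini's theorem, \eqref{eq:means}, and \eqref{eq:mono} give
\[
0\ge\Lambda_X(\M_{1/p}f)\ge-\delta+V_f/C.
\]
Next, $(\M_{-2/q}f,\M_{2/q}g)$ is a pair because $g_\omega\le c-f_\omega$, and $\Lambda_Y(\M_{1/q}g)=0$. Therefore
\[
0\ge\Lambda_X(\M_{-2/q}f)+\Lambda_Y(\M_{2/q}g)\ge-\delta-CV_f+V_g/C.
\]
So $\delta\ge0$ and $V_g\le C\delta$. Bounding relative entropy by the $\chi^2$-divergence gives $I(\omega;Y)\le CV_g$.
\end{IEEEproof}

\begin{lem}[Stability]\label{lem:stab}
For every $K\ge1$ there is $C$ with the following property. Suppose that $h\ge C$ and that a pair satisfies
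\begin{equation}\label{eq:hyp}
\Delta\le K,\qquad h\le\log(\nu/P)\le3h\quad\text{on the support of }\nu.
\end{equation}
Then there are a node $v=(S,x_S,y_S)$ and a product measure $\pi=e^\ell P$ on $\Y^{T\setminus S}$ such that
\[
\Delta(v)\le C,\quad D(\nu(\cdot|y_S)\|\pi)\le C,\quad|\log(\pi_i/P)|\le1/q,\quad\Var_\pi(\ell)\ge h/C.
\]
\end{lem}
\begin{IEEEproof}
Let $\hat G(y)=\min_x[c_T(x,y)-F(x)]$, so that $\hat G\ge G$. Define
\[
\Phi_{x_S}:=\max_{y_S}[\hat G(y_S,\cdot)-c_S(x_S,y_S)],\qquad\Psi_S(x_S):=\Lambda_Y(\Phi_{x_S}),\qquad u(S):=\Lambda_X(-\Psi_S).
\]
The function $\Phi_{x_S}$ is finite and changes by at most $1$ when one coordinate is changed. Since $(F(x_S,\cdot),\Phi_{x_S})$ is a pair, $F_S\le-\Psi_S$. Thus
\begin{equation}\label{eq:range}
u(S)\ge\Lambda_X(F),\qquad u(\emptyset)\le-\Lambda_Y(G)\le\Lambda_X(F)+K.
\end{equation}

Fix $S$, $x_S$, and $i\notin S$. Let $Y$ have the tilt $\hat\nu$ of $\Phi_{x_S}$ as its law, and let $\omega$ consist of its coordinates other than $i$. Write $\Phi_{x_S}(\omega,y_i)=k(\omega)+g_\omega(y_i)$ with $\Lambda_Y(g_\omega)=0$. Then $|g_\omega|\le1$. In the notation of Lemma \ref{lem:mix}, $\Phi_{(x_S,x_i)}(\omega)=k(\omega)-f_\omega(x_i)$. Since $\omega$ has law $\nu_k$,
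\[
\Psi_{S\cup\{i\}}(x_S,x_i)=\Psi_S(x_S)-\M_{-1/q}f(x_i).
\]
Denote the number $\delta$ of that lemma by $\delta_i(x_S)$. We obtain $u(S\cup\{i\})=\Lambda_X(-\Psi_S-\delta_i)$, so $u$ is nonincreasing. By \eqref{eq:range} and $F_S\le-\Psi_S$, we have $\mu_S\le e^{K/p}\mu_{-\Psi_S}$. Hence \eqref{eq:mono} gives
\begin{equation}\label{eq:drop}
\mu_S(\delta_i)\le C\big(u(S)-u(S\cup\{i\})\big).
\end{equation}
Let $\pi$ be the product of the marginals of $\hat\nu$. Then $|\log(\pi_i/P)|\le1/q$. By the chain rule and Lemma \ref{lem:mix},
\begin{equation}\label{eq:tc}
D(\hat\nu\|\pi)\le\sum_{i\notin S}I\big(Y_i;(Y_j)_{j\ne i}\big)\le C\sum_{i\notin S}\delta_i(x_S).
\end{equation}

Now put each coordinate into $S$ independently with probability $s$. As $u$ is nonincreasing,
\[
-\frac d{ds}\E u(S)=\sum_i\E[u(S\setminus\{i\})-u(S\cup\{i\})]\ge\E\sum_{i\notin S}[u(S)-u(S\cup\{i\})].
\]
By \eqref{eq:range}, the left side is at most $100K$ for some $s\le1/100$. Fix this $s$. Given $S$, draw $(x_S,y_S)$ from the sequential coupling of $\mu_S$ and $\nu_S$. By \eqref{eq:drop}, \eqref{eq:tc}, Lemma \ref{lem:coupling}, and \eqref{eq:han},
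\[
\E D(\hat\nu\|\pi)\le C,\qquad\E\Delta(v)\le K,\qquad\E\big(\log(\nu_S/P)(y_S)\big)_+\le3h/100+1.
\]
By Markov's inequality, some node satisfies $D(\hat\nu\|\pi)\le C$, $\Delta(v)\le4K$, and $\log(\nu_S/P)(y_S)\le h/2$.

Let $\nu'=\nu(\cdot|y_S)$. From $G(y_S,\cdot)-c_S\le\Phi_{x_S}$ and $\Psi_S\le-F_S$ we get $\nu'\le e^{\Delta(v)/q}\hat\nu\le C\hat\nu$. Hence
\[
D(\nu'\|\pi)\le\log C+C\hat\nu\big((\log(\hat\nu/\pi))_+\big)\le C.
\]
Finally, $D(\nu'\|P)\ge h/2$ by \eqref{eq:hyp}. So \eqref{eq:var} gives the variance bound when $h$ is large.
\end{IEEEproof}

\subsection{Many Distances}
The next proof exchanges coordinates between two points. Ollivier and Villani \cite{OV} used such crossovers for a different purpose. Here the crossover is made at a stopping time.

\begin{lem}\label{lem:levels}
For every $K\ge1$ there is $C$ with the following property. If $h\ge C$ and a pair satisfies \eqref{eq:hyp}, then there are $k\ge\sqrt h/C$ nodes $(S,x_S,y^j)$, with the same $S$ and $x_S$, such that
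\[
\Delta(x_S,y^j)\le C,\qquad|c_S(x_S,y^j)-c_S(x_S,y^{j'})|\ge q\quad(j\ne j').
\]
\end{lem}
\begin{IEEEproof}
It suffices to find such nodes for a section pair or a marginal pair. First pass to the section pair given by Lemma \ref{lem:stab}. Let $\epsilon>0$ be a small absolute constant and $M$ a large constant. For large $h$, the coordinates can be split into $M$ consecutive blocks, each carrying at least a fraction $1/(2M)$ of $\Var_\pi(\ell)$. By the chain rule, some block $I$, preceded by the coordinates $S$, satisfies $\E D(\nu_I(\cdot|Y_S)\|\pi_I)\le C/M$. By Lemma \ref{lem:coupling} and Markov's inequality, some node on $S$ has deficit at most $C$ and makes this divergence at most $\epsilon$. Pass to its section pair, and then to the marginal pair on $I$. We may thus assume
\[
\Delta\le C,\qquad D(\nu\|\pi)\le\epsilon,\qquad V:=\Var_\pi(\ell)\ge h/C,
\]
where $\ell(y)=\sum_i\ell_i(y_i)$ and $|\ell_i|\le1/q$.

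Let $\mathcal G=\{|\log(\nu/\pi)|\le1\}$. On this set,
\begin{equation}\label{eq:add}
|G-\Lambda_Y(G)-q\ell|\le q.
\end{equation}
By Pinsker's inequality, $\pi(\mathcal G^c)\le3\sqrt\epsilon$. So, for small $\epsilon$, data processing shows that every law $\rho$ with $D(\rho\|\pi)\le6$ satisfies
\begin{equation}\label{eq:typ}
\rho(\mathcal G^c)\le\frac7{\log(1/(3\sqrt\epsilon))}\le\frac18.
\end{equation}
By the Berry--Esseen theorem and Pinsker's inequality, each of the two sets $\mathcal G\cap\{\pm(\ell-\pi(\ell))\ge\sqrt V/2\}$ has $\nu$-probability at least $1/4$. Let $\nu^\pm$ be $\nu$ conditioned on these sets. Then $D(\nu^\pm\|\nu)\le2$ and $D(\nu^\pm\|\pi)\le3$.

Construct $(X,Y^+,Y^-)$ one coordinate at a time, gluing the two optimal couplings along $X_i$, so that $(X,Y^\pm)$ is the sequential coupling of $\mu$ and $\nu^\pm$. By Lemma \ref{lem:coupling}, with probability at least $3/4$,
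\begin{equation}\label{eq:ends}
\Delta(X,Y^+)+\Delta(X,Y^-)\le C.
\end{equation}
For $0<u\le\sqrt V$, let $\sigma$ be the first $j$ such that $\sum_{i\le j}[\ell_i(Y_i^+)-\ell_i(Y_i^-)]\ge u$. It exists because $\ell(Y^+)-\ell(Y^-)\ge\sqrt V$. Put
\[
Z^u:=(Y^+_{\le\sigma},Y^-_{>\sigma}),\qquad\bar Z^u:=(Y^-_{\le\sigma},Y^+_{>\sigma}).
\]
The event $\{i\le\sigma\}$ is determined by the first $i-1$ steps. Given these steps, $Z_i^u$ therefore has the conditional law of either $Y_i^+$ or $Y_i^-$. By the chain rule and convexity, the law of $Z^u$ has divergence at most $D(\nu^+\|\pi)+D(\nu^-\|\pi)\le6$ from $\pi$. The same holds for $\bar Z^u$.

Call $u$ successful if \eqref{eq:ends} holds and $Z^u,\bar Z^u\in\mathcal G$. By \eqref{eq:typ}, this has probability at least $1/2$. The functions $\ell$ and $c_I(X,\cdot)$ are additive, so each has the same sum over $Z^u,\bar Z^u$ as over $Y^+,Y^-$. For successful $u$, \eqref{eq:add} then gives
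\[
\Delta(X,Z^u)+\Delta(X,\bar Z^u)\le\Delta(X,Y^+)+\Delta(X,Y^-)+4q\le C.
\]
Both terms on the left are nonnegative, so $\Delta(X,Z^u)\le C$. Also, $\ell(Z^u)-\ell(Y^-)\in[u,u+2/q]$. Hence
\[
|c_I(X,Z^u)-F(X)-G(Y^-)-qu|\le C_1
\]
for a constant $C_1$. Let $u$ range over the multiples of $1+2C_1/q$ in $(0,\sqrt V]$. For some outcome at least half of them are successful, and these give the required nodes.
\end{IEEEproof}

\subsection{Completion of the Proof}
Call a function \emph{flat} if it takes exactly one finite value, and call the set where it is finite its support. A flat function of $n$ coordinates is \emph{$r$-flat} if its support has probability at most $e^{-rn}$.

\begin{prop}\label{prop:flat}
Let $(F,G)$ be a pair on $n\ge1$ coordinates, and let $0<r\le1$.
\begin{enumerate}
\item If $G$ is $r$-flat, then $\Delta\ge\frac q2\log n-C$.
\item If $p<\infty$ and both functions are $r$-flat, then $\Delta\ge\frac{p+q}2\log n-C$.
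\end{enumerate}
\end{prop}

To deduce Theorem \ref{thm:1}, let $G$ be $0$ on $B$ and $-\infty$ elsewhere. For Statement 1 of the theorem, let $F$ be $c_n(A,B)$ on $A$ and $-\infty$ elsewhere. For Statement 2, take $p=\infty$ and $F(x)=c_n(\{x\},B)$.

\begin{IEEEproof}[Proof of Proposition \ref{prop:flat}]
We run one argument twice: first with $\chi=0$ to prove Part 1, and then with $\chi=1$ to prove Part 2. When $\chi=0$, all statements about $h_X$, $w_X$, and $\mathcal A$ below are omitted. When $\chi=1$, we may use Part 1 and its mirror image, in which $(F,p)$ and $(G,q)$ are exchanged. Put $s=q+\chi p$.

\textbf{Step 1: An Extremal Node.}
Consider a node $v$ with $m\ge1$ remaining coordinates. Let $e^{-h_X(v)}$ and $e^{-h_Y(v)}$ be the probabilities of the supports of its sections. Since $c\le1$,
\begin{equation}\label{eq:crude}
\Delta(v)\ge qh_Y(v)-m,\qquad\Delta(v)\ge ph_X(v)-m.
\end{equation}
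Let $w_Y(v):=(h_Y(v)-\frac r2(m-6))_+$, define $w_X(v)$ in the same way, and put
\[
R(v):=q\log w_Y(v)+\chi p\log w_X(v)-\frac s2\log m.
\]
At the empty node, $R\ge\frac s2\log n-C$. It therefore suffices to prove $\Delta(v)-R(v)\ge-C$ at a node minimizing this difference. Passing to its section pair, we may assume that the empty node is a minimizer. We again write $n$ for the dimension, and omit the argument $v$ at the empty node. The functions remain flat, and $w_X,w_Y>0$.

We may assume $\Delta\le R$. Then \eqref{eq:crude} gives $h_X,h_Y,w_X,w_Y\le Cn$, and hence $\Delta\le R\le C\log(2n)$. As $\Delta\ge0$, we may assume that $n$ is large, so that $h_X,h_Y\ge rn/4$. If $w_Y\le\sqrt n$, then $R\le\frac{\chi p}2\log n+C$. In that case the claim follows from $\Delta\ge0$ or from the mirror image of Part 1. The case $w_X\le\sqrt n$ is symmetric. So assume $w_X,w_Y\ge\sqrt n$.

\textbf{Step 2: Choosing a Block.}
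Let $\theta=\min(1/2,qr/64)$. Let $d_i^X,d_i^Y$ be the increments in \eqref{eq:han} for $\mu,\nu$; they sum to $h_X,h_Y$. The polytope
\[
\Big\{z\in[0,1]^n:\sum z_i=\theta n,\ \sum z_id_i^X=\theta h_X,\ \sum z_id_i^Y=\theta h_Y\Big\}
\]
is nonempty, and a vertex has at most three fractional entries. Let $J$ be the support of a vertex, $I$ its complement, and $m=|J|\in[\theta n,\theta n+3]$.

At nodes on $I$, the quantities $h_Y$ and $w_Y$ depend only on $y_I$. For $Y_I\sim\nu_I$, \eqref{eq:han} gives $\E h_Y(Y_I)=h_Y-D(\nu_I\|P)\ge\theta h_Y$. Since $m-6\le\theta(n-6)$, it follows that $\E w_Y(Y_I)\ge\theta w_Y$. If $h_Y(y_I)>2m/q$, then \eqref{eq:crude} gives $w_Y(y_I)\le h_Y(y_I)\le2\Delta(x_I,y_I)/q$. By Lemma \ref{lem:coupling}, such $y_I$ contribute at most $2\Delta/q\le C\log n$ to the expectation. Therefore, for large $n$, the set $\mathcal B:=\{y_I:w_Y(y_I)\ge1,\ h_Y(y_I)\le2m/q\}$ satisfies
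\begin{equation}\label{eq:weight}
W:=\E[w_Y(Y_I)\1_{\mathcal B}(Y_I)]\ge\theta w_Y/2.
\end{equation}
The same bound holds on the other side for $\mathcal A:=\{x_I:w_X(x_I)\ge1,\ h_X(x_I)\le2m/p\}$.

\textbf{Step 3: A Pair with Bounded Deficit.}
Let $\tilde G=G_I+q\log w_Y(\cdot)$ on $\mathcal B$, and $-\infty$ elsewhere. If $\chi=1$, let $\tilde F=F_I+p\log w_X(\cdot)$ on $\mathcal A$, and $-\infty$ elsewhere. If $\chi=0$, let $\tilde F=F_I$. Put
\[
\gamma:=\Delta-q\log w_Y-\chi p\log w_X=\Delta-R-\frac s2\log n.
\]
Minimality of the empty node gives $c_I-\tilde F-\tilde G\ge\gamma+\frac s2\log(n/m)\ge\gamma$. So $(\tilde F,\tilde G+\gamma)$ is a pair on $I$. By \eqref{eq:weight}, its deficit is at most $s\log(2/\theta)$. On $\mathcal B$,
\[
\log(\nu_{\tilde G}/P)(y_I)=h_Y-h_Y(y_I)+\log(w_Y(y_I)/W).
\]
Here $0\le h_Y(y_I)\le2m/q\le h_Y/4$, and the last term is $O(\log n)$. Thus \eqref{eq:hyp} holds with $h=h_Y/2\ge rn/8$. Lemma \ref{lem:levels} gives $S\subseteq I$, a point $x_S$, and $k\ge\sqrt n/C$ points $y^j$. Their costs $t_j:=c_S(x_S,y^j)$ are $q$-separated, and
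\begin{equation}\label{eq:nodes}
t_j-\tilde F_S(x_S)-\tilde G_S(y^j)\le\gamma+C.
\end{equation}

\textbf{Step 4: Merging the Sections.}
If $\chi=1$, obtain $F'$ from $F$ by setting it to $-\infty$ when $x_I\notin\mathcal A$. Otherwise let $F'=F$. The weights on $\mathcal A$ and $\mathcal B$ are at most $Cn$, so \eqref{eq:nodes} implies
\[
t_j-F'_S(x_S)-G_S(y^j)\le\gamma+s\log n+C.
\]
The functions $F^*:=F'(x_S,\cdot)$ and $G^*:=\max_j[G(y^j,\cdot)-t_j]$ form a pair, on between $\theta n$ and $n$ coordinates. Since $G$ is flat, the finite values in this maximum are $q$-separated at every point. Summing a geometric series gives
\[
e^{G^*/q}\ge\frac12\sum_je^{(G(y^j,\cdot)-t_j)/q}.
\]
Hence the deficit $\Delta^*$ of this pair satisfies
\[
\Delta^*\le\gamma+s\log n-q\log k+C\le\Delta-R+\frac{\chi p}2\log n+C.
\]
If $\chi=0$, we use $\Delta^*\ge0$. If $\chi=1$, every $x_I\in\mathcal A$ has $h_X(x_I)\ge\frac r2(m-6)\ge r\theta n/4$. Then $F^*$ is $(r\theta/4)$-flat, and the mirror image of Part 1 gives $\Delta^*\ge\frac p2\log n-C$. In both cases $\Delta-R\ge-C$.
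\end{IEEEproof}

\section{Proofs of Theorem \ref{thm:2} and Corollary \ref{cor:lip}}\label{sec:p2}

We return to the original cost and spaces. Let $\beta=E(\alpha,\tau)$, which is positive, and take any subgradient of $E$ at $(\alpha,\tau)$. Its first entry is negative by the hypothesis on $\alpha'$. Its second entry is positive because $E$ vanishes at negative radii. Write it as $(-\kappa,1/q)$ and put $p=\kappa q$. For all $\mu,\nu$ of finite divergence and all $\tau'<\C(\mu,\nu)$, we have $D(\nu\|P_Y)\ge E(D(\mu\|P_X),\tau')$. The subgradient inequality therefore gives
\begin{equation}\label{eq:support}
L(p,q)\le\tau-p\alpha-q\beta.
\end{equation}

\subsection{Upper Bound}
Let $P(A)\ge e^{-n\alpha}$ and $B=(A^{n\tau})^c$, with $P(B)>0$. By \eqref{eq:marton} and \eqref{eq:support},
\[
P(B)\le e^{-n\beta}\big(e^{-n\alpha}/P(A)\big)^\kappa.
\]
If $P(A)>e^{-n\alpha/2}$, this is exponentially smaller than $e^{-n\beta}$. Otherwise, Theorem \ref{thm:1} applies with $r=\min(\alpha/2,\beta)$. In both cases,
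\begin{equation}\label{eq:upper}
P(B)\le Cn^{-(1+\kappa)/2}e^{-n\beta}.
\end{equation}

\subsection{Lower Bound}
Choose a mixture that attains $\beta$ to within $1/n$. By Carath\'eodory's theorem, it may be taken to have four components. Round their weights down to multiples of $1/n$, and use $(P_X,P_Y)$ on the remaining coordinates. This gives product measures $\mu,\nu$ with
\[
D(\mu\|P)\le n\alpha,\qquad D(\nu\|P)\le n\beta+1,\qquad\sum_i\C(\mu_i,\nu_i)\ge n\tau-4.
\]
By duality, there are $F=\sum f_i(x_i)$ and $G=\sum g_i(y_i)$ with $f_i+g_i\le c$ and $\mu(F)+\nu(G)\ge n\tau-5$. The summands are continuous and have ranges of length at most $1$. Testing the definition of $L$ on the tilts gives $\Lambda_X(F)+\Lambda_Y(G)\le nL(p,q)$. Now use
\[
\mu(F)=\Lambda_X(F)+pD(\mu\|P)-pD(\mu\|\mu_F)
\]
and its analogue for $G$. Together with \eqref{eq:support}, they yield
\[
p[n\alpha-D(\mu\|P)]+q[n\beta+1-D(\nu\|P)]+pD(\mu\|\mu_F)+qD(\nu\|\nu_G)\le5+q.
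\]
All four terms are nonnegative, so each is bounded. This has three consequences. First, $\mu(F)=\Lambda_X(F)+pn\alpha+O(1)$. Second, $\Var_{\mu_F}(F)\asymp n$ by \eqref{eq:var}. Third, $|\mu(F)-\mu_F(F)|\le C\sqrt n$, by Pinsker's inequality in each coordinate and Cauchy--Schwarz.

By the Berry--Esseen theorem, there is a constant $C_2$ such that $\mu_F\{u\le F-\mu(F)\le u+C_2\}\ge n^{-1/2}$ for all $|u|\le\sqrt n$ and large $n$. Changing measure, and repeating the argument for $G$, we obtain for such $u$
\begin{equation}\label{eq:tails}
P\{F\ge\mu(F)+u\}\ge\frac{e^{-n\alpha-u/p}}{C_3\sqrt n},\qquad P\{G\ge\nu(G)+u\}\ge\frac{e^{-n\beta-u/q}}{C_3\sqrt n}.
\end{equation}
Let $u_0=p\log(C_3\sqrt n)$ and $H=\{F\ge\mu(F)-u_0\}$. Then $H$ is closed and $P(H)\ge e^{-n\alpha}$. For fixed $s\ge0$, the set $H^{n\tau-s}$ is disjoint from $\{G\ge\nu(G)+u_0-s+6\}$. So, for large $n$,
\[
1-P(H^{n\tau-s})\ge C^{-1}e^{s/q}\,n^{-(1+\kappa)/2}e^{-n\beta},
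\]
with $C$ independent of $s$. Combined with \eqref{eq:upper}, the choice $s=0$ proves Statement 1, and a large constant $s$ proves Statement 2. Since Statement 1 holds for every subgradient, $\kappa$ is unique. Hence the partial derivative exists.

\subsection{Proof of Corollary \ref{cor:lip}}
Here $\beta=E(0,\tau)>0$ by Pinsker's inequality. For a subgradient $1/q$ of $E(0,\cdot)$ at $\tau$, we get $L(\infty,q)\le\tau-q\beta$ as before. Suppose that $B=\{\varphi\ge P(\varphi)+n\tau\}$ has positive probability. Then $\int c_n(\{x\},B)\,dP\ge n\tau$, and $P(B)\le e^{-2n\tau^2}$ by the bounded differences inequality. Statement 2 of Theorem \ref{thm:1} gives the upper bound.

For the lower bound, repeat the preceding subsection with $p=\infty$ and $\mu=P$. By Kantorovich--Rubinstein duality, we may take $g_i=-f_i$ to be $1$-Lipschitz. Then $\nu(G)\ge P(G)+n\tau-5$, and the second inequality in \eqref{eq:tails}, with $u=5$, applies to $\varphi=G$.

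\section{Proof of Theorem \ref{thm:3}}\label{sec:p3}

As in \cite{AYZ,AZ}, we move each coordinate by a kernel that depends on the past. Sequential transports of this kind and their reversals are also studied in \cite{BEMN}. We attach a half-space to each point of $A$, and show that one of these half-spaces works. The following elementary estimate replaces a local limit theorem.

\begin{lem}\label{lem:local}
If $Z$ is a sum of $n$ independent variables, each with range of length at most $1$, then $\Pr\{|Z-\E Z|\le1\}\ge(n+1)^{-3}$.
\end{lem}
\begin{IEEEproof}
Let $Z'$ be an independent copy. By Markov's inequality, each of the events $Z\le\E Z+1$ and $Z'\ge\E Z-1$ has probability at least $1/(n+1)$. Replace the summands of $Z$ by those of $Z'$, one at a time. When both events occur, one of the $n+1$ resulting sums is within $1$ of $\E Z$. Each of these sums has the law of $Z$.
\end{IEEEproof}

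By the Appendix, we may assume that the alphabets are finite and that $P_X,P_Y$ have full support. If $t>n$, then $b=1$ and the claims are trivial. So let $t\le n$.

\textbf{Step 1: Couplings.}
Fix $\theta>0$ and a law $\mu$ on $\X$. The function $\mu(f)+\nu(g)+D(\nu\|P_Y)/\theta$ has a saddle point, where we minimize over $\nu$ and maximize over $f+g\le c$ with $-1\le f\le0\le g\le1$. At the saddle point, $\nu\propto e^{-\theta g}P_Y$, and $f+g=c$ on the support of an optimal coupling of $\mu$ and $\nu$. After adding opposite constants to $f$ and $g$, we have $\nu=e^{-\theta g}P_Y$ and $|g|\le1$.

Let $\Theta=\{1/n,2/n,\dots,N\}$. Start from the vector $(1/n,\dots,1/n)$ and raise the entries cyclically, one at a time, by $1/n$, until all equal $N$. Call the resulting vectors $(\theta_1,\dots,\theta_n)$ \emph{rules}. There are at most $n^2N$ rules. For a rule, write $\theta=\min_i\theta_i$.

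Let $X\sim P(\cdot|A)$. Given a rule, apply the construction above to $\theta_i$ and the law of $X_i$ given $X^{i-1}=x^{i-1}$. This gives $f_i,g_i,\nu_i$, and a coupling $\pi_i$, all depending on $x^{i-1}$. On prefixes of probability zero, set $f_i=0$. Let $(X,Y)$ have law $\prod_i\pi_i(x_i,y_i)$, so that the $Y_i$ are independent given $X$. Put
\[
s(x):=\sum_if_i(x_i),\qquad m(x):=\E[c_n(X,Y)\mid X=x],\qquad U(x):=e^{\theta(t-3-s(x))}.
\]
We always have $|\sum_i(\theta_i-\theta)g_i|\le1$, and $\sum_ig_i(Y_i)=c_n(X,Y)-s(X)$ almost surely. Summing over $x_n,x_{n-1},\dots,x_1$ in turn shows that $\sum_x\prod_i\pi_i(x_i,y_i)/\nu_i(y_i)=1$ for each $y$. Equivalently,
\begin{equation}\label{eq:reverse}
\E\big[\1\{Y=y\}\,e^{\sum_i\theta_ig_i(Y_i)}\big]=P(y).
\end{equation}

\textbf{Step 2: Good Points.}
Let $k_x(\lambda)=\sum_i\log P_X(e^{\lambda f_i})$ and $M=4n^3N^2$. Call $x\in A$ \emph{good} if
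\begin{enumerate}
\item[(i)] $\lambda s(x)-k_x(\lambda)\le\log(M/a)$ for every rule and every $\lambda\in\Theta$;
\item[(ii)] $m(x)-s(x)\le1$ for the last rule.
\end{enumerate}
The function $e^{\lambda s(x)-k_x(\lambda)}$ has $P$-mean $1$. By Markov's inequality and a union bound, $X$ violates (i) with probability at most $1/4$. For the last rule, \eqref{eq:reverse} and Jensen's inequality give $\E e^{N(m(X)-s(X))}\le1$. So $X$ violates (ii) with probability at most $e^{-N}<1/4$. Thus $X$ is good with probability at least $1/2$.

\textbf{Step 3: Selecting a Point and a Rule.}
We claim that, for some good $x$ and some rule,
\begin{equation}\label{eq:U}
U(x)\le CN^6b.
\end{equation}
If a good $x$ has $m(x)>t-1$ for the last rule, then $s(x)>t-2$, and so $U(x)\le e^{-N}\le b$.

Otherwise, assign to each good $x$ the first rule for which $m(x)\le t-1$. Consecutive rules differ in one coupling, so they change $m(x)$ by at most $1$. Hence either $m(x)>t-2$, or the rule is the initial one and $\theta t\le1$. In both cases, $|c_n(x,Y)-m(x)|\le1$ implies $c_n(x,Y)\le t$ and $\theta c_n(x,Y)\ge\theta(t-3)-1$. By Lemma \ref{lem:local},
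\[
\E\big[\1\{Y\in A^t\}\,e^{\sum_i\theta_ig_i(Y_i)}\mid X=x\big]\ge e^{-2}(n+1)^{-3}U(x).
\]
Some rule is assigned to a set of $X$-probability at least $1/(2n^2N)$. For that rule, the left side has mean $P(A^t)\le b$, by \eqref{eq:reverse}. This proves \eqref{eq:U}.

\textbf{Step 4: The Half-Space.}
Fix the point and the rule in \eqref{eq:U}. Then $f_i,g_i,\nu_i,k,s,U$ are all fixed. Let $F(z)=\sum_if_i(z_i)$ and $H=\{F\ge s-9\}$. If $y\in H^{t-12}$, then $\sum_ig_i(y_i)\le t-3-s$, and so $P(y)\le eU\prod_i\nu_i(y_i)$. Hence $P(H^{t-12})\le eU$.

Since $|s-k'|\le n$, condition (i) gives
\[
\lambda s-k(\lambda)\le\log(eM/a)<8N\qquad(0\le\lambda\le N).
\]
Let $\lambda$ maximize $\lambda(s-8)-k(\lambda)$ on $[0,N]$. This function is zero at $0$ and negative at $N$, so $\lambda<N$. The product measure $\mu'=e^{\lambda F-k(\lambda)}P$ therefore satisfies $\mu'(F)\ge s-8$, with equality if $\lambda>0$. In particular, $D(\mu'\|P)\le\log(eM/a)$. The set $\{|F-\mu'(F)|\le1\}$ lies in $H$, and $\mu'/P\le eM/a$ on it. By Lemma \ref{lem:local}, $P(H)\ge a/(eM(n+1)^3)$. This proves Statement 1.

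For Statement 2, let $W$ be uniform on $\{1,\dots,n\}$ and $Q_{X|W=i}=\mu_i'$. If laws $\nu_i'$ satisfy $\sum_i\C(\mu_i',\nu_i')\le t-11$, then $\sum_i\nu_i'(g_i)\le t-3-s$. Therefore
\[
\sum_iD(\nu_i'\|P_Y)\ge-\sum_i\theta_i\nu_i'(g_i)\ge-\log(eU).
\]
Together with \eqref{eq:U} and $M\le4N^5$, this proves Statement 2.

\appendix[Reduction to Finite Alphabets]
In each of $\X$ and $\Y$, fix a countable base of balls, and consider the finite partition generated by the first $k$ of them. For every compact set, the cells meeting it have diameters tending to $0$ uniformly as $k\to\infty$. Define the cost of two cells as the infimum of $c$ over their product.

For compact $A\subseteq\X^n$ and $B\subseteq\Y^n$, let $A_k,B_k$ be the unions of the product cells meeting them. Then $A_k\downarrow A$ and $B_k\downarrow B$. By compactness and lower semi-continuity,
\begin{equation}\label{eq:quant}
c_n(A_k,B_k)\uparrow c_n(A,B).
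\end{equation}
The left side is also the distance between the two sets for the cell cost. Now discard the null cells. This leaves probabilities unchanged and can only increase distances.

A law on the cells lifts to a mixture of the conditional measures on the cells, with the same relative entropy. The cell cost is at most $c$, and projection to the cells does not increase relative entropy. Hence neither $L(p,q)$ nor $\psi$ increases on passing to the cells.

Theorem \ref{thm:1} for compact sets now follows from the finite case, with $r/2$ in place of $r$, and from \eqref{eq:quant}. For its Statement 2, use \eqref{eq:quant} with $A=\{x\}$ and monotone convergence. Inner regularity gives the general case.

For Theorem \ref{thm:3}, replace $A$ by a compact subset of probability at least $a/2$. If $y\notin A^t$, then $c_n(A,\{y\})>t$. So \eqref{eq:quant}, with $B=\{y\}$, shows that for large $k$ the enlargement of $A_k$ for the cell cost has probability at most $\min(2b,1)$. Apply the finite case with $N+1$ in place of $N$. Lift the resulting half-space by setting $f_i=-\infty$ on null cells. Up to a null set, its enlargement for $c$ is contained in its enlargement for the cell cost.

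\end{document}
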